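\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{palatino}
\usepackage[colorlinks=false]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{num}[theorem]{}

\newcommand{\sig}{\operatorname{Sgn}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Half Signatures and the Factor of Two in the Codimension Two Invariance Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
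\maketitle

\begin{abstract}
\noindent
Higson, Schick and Xie showed that twice the $C^*$-algebraic signature class of a suitable codimension two submanifold is a homotopy invariant of the ambient manifold. They asked whether the factor of two is needed. We remove it for all even-dimensional submanifolds. In odd dimensions we compute the change in the signature class from the Whitehead torsion of the homotopy equivalence. This removes the factor for all simple homotopy equivalences, and for all homotopy equivalences when the fundamental group satisfies the Farrell--Jones conjecture. The resulting invariant is not determined by the signature class of the ambient manifold.
\end{abstract}

\section{Introduction}

A closed oriented $d$-manifold $X$ with a principal $\pi$-bundle has a signature class
\[
\sig_\pi(X)\in K_d(C^*\pi),
\]
which is unchanged by oriented homotopy equivalences. Here and below $C^*\pi$ is the maximal group $C^*$-algebra, so our identities also hold for the reduced one. Higson, Schick and Xie \cite{HSX} found that much of this invariance survives when $X$ lies in a manifold of dimension $d+2$ and only the ambient manifold is changed by a homotopy equivalence.

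Their setting is as follows. Let $h\colon N\to M$ be a smooth, orientation-preserving homotopy equivalence of closed, connected, oriented $(d{+}2)$-manifolds. Let $X\subseteq M$ be a closed, connected, oriented submanifold of dimension $d$ to which $h$ is transverse. Put
\[
Y=h^{-1}[X],\qquad \pi=\pi_1(X),\qquad \Gamma=\pi_1(M),
\]
and give $Y$ the $\pi$-bundle pulled back from the universal cover of $X$. The hypotheses are:
\begin{enumerate}[\rm (i)]
\item $\pi\to\Gamma$ is injective;
\item $\pi_2(X)\to\pi_2(M)$ is surjective; and
\item $X$ has trivial normal bundle.
\end{enumerate}
The conclusion of \cite[Theorem 1.1]{HSX}, stated there for the reduced algebra, is
\begin{equation}\label{eq-old}
2\bigl(\sig_\pi(X)-\sig_\pi(Y)\bigr)=0 .
\end{equation}
The authors left open whether the factor of $2$ can be omitted, and suspected that sometimes it cannot.

The purpose of this paper is to compute the difference in \eqref{eq-old} itself. We write $\tau(h)\in\Wh(\Gamma)$ for the Whitehead torsion of $h$, and
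\[
\kappa\colon K_{-1}(\Z\pi)\longrightarrow K_{-1}(\C\pi)\longrightarrow K_1(C^*\pi)
\]
for the comparison map from algebraic to topological $K$-theory (see Paragraph~\ref{num-algebraic}).

\begin{theorem}\label{thm-main}
Assume {\rm (i)}, {\rm (ii)} and {\rm (iii)}.
\begin{enumerate}[\rm (a)]
\item If $d$ is even, then $\sig_\pi(X)=\sig_\pi(Y)$ in $K_0(C^*\pi)$.
\item If $d$ is odd, then there is a homomorphism $t\colon \Wh(\Gamma)\to K_{-1}(\Z\pi)$, independent of $N$ and $h$, such that
\[
\sig_\pi(X)-\sig_\pi(Y)=\kappa\bigl(t(\tau(h))\bigr)\quad\text{in $K_1(C^*\pi)$.}
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-main}
Assume {\rm (i)}, {\rm (ii)} and {\rm (iii)}. Then $\sig_\pi(X)=\sig_\pi(Y)$ in each of the following cases:
\begin{enumerate}[\rm (a)]
\item $d$ is even;
\item $h$ is a simple homotopy equivalence;
\item $K_{-1}(\C\pi)=0$. This holds whenever $\pi$ satisfies the $K$-theoretic Farrell--Jones conjecture with complex coefficients.
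\end{enumerate}
\end{corollary}

Several comments are in order. First, cases (a) and (b) put no restriction on the groups. Case (c) covers hyperbolic groups, CAT(0) groups, virtually solvable groups, lattices in almost connected Lie groups, mapping class groups, and all of their subgroups \cite{BLR,BL,Wegner,KLR,BB}. The statement one would most like is equality with no additional hypothesis, and we fall short of it in one case: when $d$ is odd, $h$ is not simple and $K_{-1}(\C\pi)\neq0$. We know of no group with this last property. Any example in which the factor of $2$ is needed would disprove the Farrell--Jones conjecture.

Second, the closest earlier result is due to Kubota and Schick \cite{KS}, building on \cite{Kubota1}. They construct a transfer $K_{d+2}(C^*\Gamma)\to K_d(C^*\pi)$ that sends $\sig_\Gamma(M)$ to $2\sig_\pi(X)$, and so obtain \eqref{eq-old} for the maximal algebra. Kubota \cite{Kubota2} extended the transfer to secondary invariants. Luo \cite{Luo} constructed an $L$-theoretic transfer and proved the analogue of \eqref{eq-old} for symmetric signatures, with a factor of $4$.

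The factor of $2$ cannot be removed from the formula of Kubota and Schick by choosing a better transfer. We shall give examples, in both parities, with $\sig_\Gamma(M)=0$ and $\sig_\pi(X)\ne0$. So we keep their transfer and apply it to a finer invariant of $M$, which we call the \emph{half signature}. In even dimensions this is a canonical half of the sum of the signature class and the Euler characteristic. In dimension four the corresponding integer is, up to conventions, the index of the self-duality complex of \cite{AHS}. That signature operators carry extra powers of $2$ is known from \cite{RW}. Our use of the half signature is modelled on the changes of decoration that accompany codimension one splitting in $L$-theory \cite{PR,Ranicki}. These also underlie Luo's transfer, and they account for the appearance of $K_{-1}$.

Finally, it is asked in \cite[Section 3]{HSX} whether hypothesis (iii) is necessary. We observe that it is, even rationally.

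The paper is organized as follows. Section~\ref{sec-properties} defines the half signature and lists its properties. Section~\ref{sec-proof} deduces the main theorem from them and gives the examples. The properties are proved in Sections~\ref{sec-HP} and~\ref{sec-boundary}, using the Hilbert--Poincar\'e complexes of Higson and Roe \cite{HR1,HR2}.

\section{Properties of the Half Signature}\label{sec-properties}

Throughout the paper, $\pm$ in an identity between $K$-theory classes denotes a sign that depends only on the dimension. Smooth manifolds are given smooth triangulations.

\begin{num}\label{num-operator}
Let $Z$ be an oriented $n$-dimensional combinatorial manifold of bounded geometry, possibly with boundary, equipped with a principal $G$-bundle. Order the vertices of each simplex, compatibly with passage to faces, and choose a lift of each simplex to the bundle. Let $E(Z)=\bigoplus_p E_p$ be the Hilbert $C^*G$-module that has the simplices as an orthonormal basis. Let $b$ be the simplicial differential, and let $T\colon E_p\to E_{n-p}$ be the Alexander--Whitney cap product with the fundamental chain, symmetrized as in \cite[Section 4.2]{HSX}. Following \cite[Section 3]{HR1}, put
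\[
S=i^{\,p(p-1)+\lfloor n/2\rfloor}\,T \ \text{ on $E_p$},\qquad B=b+b^*,\qquad F_Z=B+S .
\]
These operators are self-adjoint. We use two standard facts about them.

\emph{Locality.} They are matrices over $\C G$, and the entry for a pair of simplices is computed inside the simplices that contain both.

\emph{Duality.} If $Z$ has no boundary, then $bS+Sb^*=0$, the operator $S$ is a chain equivalence from $(E,-b^*)$ to $(E,b)$, and $B+S$ and $B-S$ are invertible. See \cite[Section 3]{HR1} and \cite[Section 3]{HR2}.

The second fact holds over the maximal algebra even when $Z$ is noncompact. Indeed, the inverse of $S$ and the chain homotopies come from the dual cell decomposition and are local. They therefore have uniformly bounded coefficients and boundedly many group elements in each row and column, and such matrices define bounded adjointable operators on $E(Z)$.
\end{num}

\begin{num}\label{num-definition}
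Suppose that $Z$ is closed. Write $p_+(H)$ for the positive spectral projection of a self-adjoint invertible operator $H$. If $n$ is even, the signature class and the \emph{half signature} are
\[
\sig_G(Z)=[p_+(B+S)]-[p_+(B-S)],\qquad \sig^+_G(Z)=[p_+(B+S)]-[E_\od].
\]
Conjugation by the grading $\epsilon=(-1)^p$ turns $B-S$ into $-(B+S)$. Hence
\begin{equation}\label{eq-half}
\begin{gathered}
2\sig^+_G(Z)=\sig_G(Z)+\chi(Z)[1],\\
\sig^+_G(Z)+\sig^+_G(-Z)=\chi(Z)[1].
\end{gathered}
\end{equation}

If $n$ is odd, then $B+S$ and $B-S$ restrict to isomorphisms $a_+,a_-\colon E_\ev\to E_\od$. These are based modules of equal rank, so $a_+$ and $a_-$ are invertible matrices. We put
\[
\sig_G(Z)=[a_-]-[a_+],\qquad \sig^+_G(Z)=[a_+].
\]
Since $[a_+]$ depends on the lifts of the simplices, we regard it as an element of $\overline K_1(C^*G)$, the quotient of $K_1(C^*G)$ by the classes of the elements of $G$. There is an evident map $\Wh(G)\to\overline K_1(C^*G)$.

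In both parities $\sig_G(Z)$ is the class defined in \cite{HR1} and used in \cite{HSX}.
\end{num}

The first property of the half signature is proved in Section~\ref{sec-invariance}.

\begin{theorem}\label{thm-invariance}
Let $h\colon Z'\to Z$ be an orientation-preserving homotopy equivalence of closed $n$-manifolds that is covered by a map of $G$-bundles. Then
\[
\sig^+_G(Z')-\sig^+_G(Z)=
\begin{cases}
0&\text{in $K_0(C^*G)$, if $n$ is even,}\\
\pm\tau(h)&\text{in $\overline K_1(C^*G)$, if $n$ is odd.}
\end{cases}
\]
In particular, $\sig_G^+$ does not depend on the triangulation or the orderings.
\end{theorem}

\begin{num}
For a unital $C^*$-algebra $A$, let
\[
\beta\colon K_i\bigl(C(S^1,A)\bigr)\longrightarrow K_{i-1}(A)
\]
be the boundary map of the Toeplitz extension. Up to sign, it sends a loop of invertibles to its $K_0(A)$-valued winding number, and a bundle of projective modules over $S^1$ to the class of its clutching automorphism. It vanishes on classes that extend over the disk.

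We identify $C^*(G\times\Z)$ with $C(S^1,C^*G)$, and give $Z\times S^1$ the product $(G\times\Z)$-bundle. Note that $\beta$ maps the classes of group elements into $\Z[1]$. The following formulas are proved in Section~\ref{sec-circle}.
\end{num}

\begin{theorem}\label{thm-product}
Let $Z$ be a closed oriented $m$-manifold with a principal $G$-bundle.
\begin{enumerate}[\rm (a)]
\item If $m$ is odd, then $\beta\sig^+_{G\times\Z}(Z\times S^1)=\pm\sig_G(Z)$.
\item If $m$ is even, then $\beta\sig^+_{G\times\Z}(Z\times S^1)=\pm\sig^+_G(Z)$ modulo $\Z[1]$, and $\beta\sig_{G\times\Z}(Z\times S^1)=\pm\sig_G(Z)$.
\end{enumerate}
\end{theorem}

\begin{num}\label{num-index}
Lastly, let $V$ be an $n$-manifold as in Paragraph~\ref{num-operator} whose boundary is compact. We shall see that $F_V$ is invertible modulo compact operators. If $n$ is even, let
\[
\ind F_V\in K_1(C^*G)
\]
be the image, under the boundary map, of the positive spectral projection of $F_V$ in the Calkin algebra. If $n$ is odd, let
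\[
\ind F_V\in K_0(C^*G)/\Z[1]
\]
be the Fredholm index of $F_V\colon E_\ev\to E_\od$. In both cases the index is additive and vanishes on invertible operators. It is unaffected by compact perturbations, and by adding or deleting finitely many basis vectors. In Section~\ref{sec-boundary} we prove the following formula, in which no factor of $2$ occurs.
\end{num}

\begin{theorem}\label{thm-boundary}
The operator $F_V$ is invertible modulo compact operators, and
\[
\ind F_V=
\begin{cases}
\pm\sig_G(\partial V)&\text{if $n$ is even,}\\
\pm\sig^+_G(\partial V)\ \text{ modulo }\Z[1]&\text{if $n$ is odd.}
\end{cases}
\]
\end{theorem}

\section{Proof of the Codimension Two Theorem}\label{sec-proof}

Let $M$ and $X$ satisfy (i), (ii) and (iii), and put $n=d+2$ and $\Pi=\pi\times\Z$. Let $\widehat M\to M$ be the covering that corresponds to $\pi\subseteq\Gamma$. The submanifold $X$ has a lift to $\widehat M$ whose inclusion is an isomorphism on fundamental groups, and we denote this lift by $X$ too. The hypotheses enter only through the following lemma, which is a form of \cite[Theorem 4.3]{HPS}.

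\begin{lemma}\label{lem-bundle}
There are a tubular neighborhood $X\times D^2$ and a principal $\Pi$-bundle $P$ over $\widehat M\setminus X$ whose restriction to $X\times(D^2\setminus\{0\})$ is the product of the universal covers of the two factors.
\end{lemma}

\begin{proof}
By (i) and (ii) the pair $(\widehat M,X)$ is $2$-connected, so $H^2(\widehat M;\Z)\to H^2(X;\Z)$ is injective. The image in $H^2(\widehat M;\Z)$ of the Thom class restricts on $X$ to the Euler class of the normal bundle, which is zero. So that image is zero, and the Thom class is the coboundary of a class $\alpha\in H^1(\widehat M\setminus X;\Z)$.

The class $\alpha$ has value $1$ on the meridian of $X$. After rotating the trivialization by a map $X\to S^1$, we may assume that near $X$ it is pulled back from $D^2\setminus\{0\}$. Take $P$ to be the fiber product of the $\Z$-bundle defined by $\alpha$ with the universal cover of $\widehat M$.
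\end{proof}

\begin{num}
We recall the transfer of \cite{Kubota1,KS}, together with the algebraic form of its defining representation \cite{Luo}. Fix $x_0\in M\setminus X$. Let $I\subseteq\widehat M$ be the fiber over $x_0$, and choose a point of $P$ above each point of $I$.

Call an $I\times I$ matrix \emph{monomial} if its entries lie in $\Pi\cup\{0\}$ and each row and column has at most one nonzero entry. Let $\Lambda$ be the ring of integer combinations of monomial matrices, and let $\Lambda_0$ be the ideal of matrices with finitely many nonzero entries. The ring $\Lambda$ acts by bounded operators on $\mathcal H=\ell^2(I)\otimes C^*\Pi$, and $\Lambda_0$ acts by compact operators. Write $\mathcal Q$ for the Calkin algebra of $\mathcal H$, which is zero if $I$ is finite.

Only finitely many lifts to $\widehat M$ of a given path in $M$ meet the compact set $X\subseteq\widehat M$, and the same holds for a homotopy of paths. So parallel transport in $P$ along the remaining lifts of a loop at $x_0$ gives a monomial matrix whose class modulo $\Lambda_0$ depends only on the homotopy class of the loop. We obtain a ring homomorphism and a compatible $*$-homomorphism
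\[
\rho\colon \Z\Gamma\longrightar\Lambda/\Lambda_0,\qquad \rho\colon C^*\Gamma\longrightarrow\mathcal Q .
\]
The transfer is the composition
\[
\tr\colon K_n(C^*\Gamma)\xrightarrow{\ \rho_*\ }K_n(\mathcal Q)\xrightarrow{\ \partial\ }K_{n-1}(C^*\Pi)\xrightarrow{\ \beta\ }K_{n-2}(C^*\pi).
\]
Every $g\in\Gamma$ is represented by a loop in $M\setminus X$, so $\rho(g)$ lifts to a unitary in $\Lambda$. For odd $n$, the map $\partial\rho_*$ and the transfer are therefore defined on $\overline K_1(C^*\Gamma)$.
\end{num}

The next result halves the transfer formula of Kubota and Schick. The map $h$ in it need not be a homotopy equivalence.

\begin{theorem}\label{thm-transfer}
Let $N$ be a closed oriented $n$-manifold, let $h\colon N\to M$ be a smooth map transverse to $X$, and let $Y=h^{-1}[X]$. Then, for the pulled-back bundles,
\[
\tr\bigl(\sig^+_\Gamma(N)\bigr)=\pm\sig_\pi(Y).
\]
\end{theorem}

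\begin{proof}
After shrinking $D^2$, the map $h^{-1}[X\times D^2]\to D^2$ is a proper submersion, so it can be identified with the projection $Y\times D^2\to D^2$. Triangulate $N$ with $Y\times D^2$ as a subcomplex.

Let $\widehat N$ be the pullback of $\widehat M$, with the lifted triangulation and orderings. The inverse image in $\widehat N$ of the lifted neighborhood $X\times D^2\subseteq\widehat M$ is a single copy of $Y\times D^2$. Let $V$ be the complement of its interior, equipped with the $\Pi$-bundle pulled back from $P$. Then $V$ has bounded geometry, and $\partial V=Y\times S^1$ carries the product bundle.

Let $\sigma$ be one of the $r$ simplices of $N$. Its chosen lift to the $\Gamma$-bundle amounts to a homotopy class of paths from $x_0$ to $h(\sigma)$. Transport along such a path matches all but finitely many basis vectors of $\mathcal H$ with all but finitely many of the basis vectors of $E(V)$ that lie over $\sigma$, up to elements of $\Pi$. Taken over all $\sigma$, this defines a graded partial isometry $U\colon\mathcal H^r\to E(V)$ whose kernel and cokernel are free of finite rank.

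Only finitely many simplices of $\widehat N$ meet $Y\times D^2$. By locality, $U^*F_VU$ is therefore a lift of the matrix $\rho(F_N)$. Since $\partial$ vanishes on free $\mathcal Q$-modules, it follows that
\[
\partial\rho_*\sig^+_\Gamma(N)=\ind F_V
\]
(modulo $\Z[1]$ if $n$ is odd). Now $\beta[1]=0$, so Theorems~\ref{thm-boundary} and~\ref{thm-product} give
\[
\tr\bigl(\sig^+_\Gamma(N)\bigr)=
\begin{cases}
\pm\beta\sig_\Pi(Y\times S^1)=\pm\sig_\pi(Y)&\text{if $d$ is even,}\\
\pm\beta\sig^+_\Pi(Y\times S^1)=\pm\sig_\pi(Y)&\text{if $d$ is odd.}
\end{cases}
\qedhere
\]
\end{proof}

\begin{num}\label{num-algebraic}
By Bass's definition, $K_{-1}(R)$ is the cokernel of
\[
K_0(R[z])\oplus K_0(R[z^{-1}])\longrightarrow K_0(R[z,z^{-1}]).
\]
Take $R=\Z\pi$ or $R=\C\pi$. An idempotent over $R[z]$ or $R[z^{-1}]$ defines a loop of idempotents over $C^*\pi$ that extends over the disk. So $\beta$ induces a map $K_{-1}(R)\to K_1(C^*\pi)$, and this is the map $\kappa$.

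Using the boundary map of algebraic $K$-theory, form the composition
\[
K_1(\Z\Gamma)\xrightarrow{\ \rho_*\ }K_1(\Lambda/\Lambda_0)\xrightarrow{\ \partial\ }K_0(\Lambda_0)=K_0(\Z\Pi)\longrightarrow K_{-1}(\Z\pi).
\]
It kills $g$ and $-g$ for $g\in\Gamma$, because their images under $\rho$ lift to units of $\Lambda$. It thus defines the homomorphism $t\colon\Wh(\Gamma)\to K_{-1}(\Z\pi)$. The algebraic and topological boundary maps on $K_1$ are given by the same formula, and so
\begin{equation}\label{eq-compare}
\tr(x)=\kappa(t(x))\qquad\text{for all $x\in\Wh(\Gamma)$.}
\end{equation}
\end{num}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Theorem~\ref{thm-transfer} to $h$ and to the identity map of $M$, and subtract:
\[
\sig_\pi(X)-\sig_\pi(Y)=\pm\tr\bigl(\sig^+_\Gamma(M)-\sig^+_\Gamma(N)\bigr).
\]
By Theorem~\ref{thm-invariance} the right-hand side is zero if $d$ is even. If $d$ is odd it equals $\pm\kappa(t(\tau(h)))$, by the same theorem and \eqref{eq-compare}.

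To dispose of the sign, reverse the orientations of $M$, $N$, $X$ and $Y$. This changes the sign of the left-hand side, and it changes neither $t$ nor $\tau(h)$. So both sides are annihilated by $2$. (This also recovers \eqref{eq-old}.)
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Only the last sentence of (c) needs proof. The conjecture identifies $K_*(\C\pi)$ with an equivariant homology group of the classifying space for virtually cyclic subgroups. Since $\C$ is regular and contains $\mathbb Q$, this space may be replaced by the classifying space for finite subgroups \cite[Proposition 2.14]{LR}. For finite $H$ the ring $\C H$ is semisimple, so its negative $K$-groups vanish. The equivariant Atiyah--Hirzebruch spectral sequence then gives $K_{-1}(\C\pi)=0$.
\end{proof}

We end this section with two examples. The first shows that the main theorem concerns information that the ambient signature class does not contain.

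\begin{num}
\emph{For $d=5$ and $d=6$ there are pairs $(M,X)$ that satisfy {\rm (i)--(iii)} and have $\sig_\Gamma(M)=0$ but $\sig_\pi(X)\neq0$.}

For $k\geq 2$, let
\[
G_k=\langle a,s\mid sas^{-1}=a^k\rangle=\Z[1/k]\rtimes\Z .
\]
The Pimsner--Voiculescu sequence embeds $\Z[1/k]/(k-1)$ in $K_1(C^*G_k)$, and shows that $[a]$ has order $k-1$. Map $S^1\times\CP^2$ to $BG_k$ by means of $a$. Surgery on $0$- and $1$-spheres produces a bordant manifold $X_k$ with fundamental group $G_k$.

All the groups here are amenable, so we may use the bordism invariance and the product formula of \cite[Section 2]{HSX}. They give
\[
\sig(X_k)=\pm[a],\qquad \sig(X_k\times S^1)=\pm2\,[a]\otimes[z].
\]
Hence $\sig_\pi(X)$ has order exactly $2$ when $X=X_3$ or $X=X_5\times S^1$. Take $M=X\times T^2$, with the submanifold $X\times\{\mathrm{pt}\}$. The class $\sig(T^2)$ is divisible by $2$, so
\[
\sig_\Gamma(M)=\sig_\pi(X)\otimes\sig(T^2)=0 .
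\]
By Theorem~\ref{thm-transfer}, however, $\sig^+_\Gamma(M)\ne0$.
\end{num}

\begin{num}
\emph{Hypothesis {\rm (iii)} cannot be dropped, even if the conclusion is multiplied by a nonzero integer.}

The pair $\CP^2\subseteq\CP^3$ satisfies (i) and (ii). By Wall's classification \cite{Wall}, for each integer $k$ there is a closed, smooth, simply connected $6$-manifold $N_k$ with
\[
H^*(N_k;\Z)=\Z[x]/(x^4),\qquad p_1(N_k)=(4+24k)x^2 .
\]
The class $x$ is induced by a map $h\colon N_k\to\CP^3$, which is a homotopy equivalence by Whitehead's theorem. Make $h$ transverse to $\CP^2$. Then $Y=h^{-1}[\CP^2]$ is dual to $x$, and its signature is
\[
\tfrac13\bigl\langle (p_1(N_k)-x^2)\,x,[N_k]\bigr\rangle=1+8k,
\]
whereas the signature of $\CP^2$ is $1$.
\end{num}

\section{Half Signatures of Hilbert--Poincar\'e Complexes}\label{sec-HP}

It is convenient to use the following based version of the definition in \cite{HR1}.

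\begin{definition}
An \emph{$n$-dimensional Hilbert--Poincar\'e complex} over a unital $C^*$-algebra $A$ is a bounded complex $(E,b)$ of modules $E_p=A^{r_p}$, together with a self-adjoint operator $S$ that maps $E_p$ to $E_{n-p}$, satisfies $bS+Sb^*=0$, and is a chain equivalence from $(E,-b^*)$ to $(E,b)$. If $n$ is odd, we require $E_\ev$ and $E_\od$ to have the same rank. We write $-E$ for $(E,b,-S)$.
\end{definition}

The mapping cone of $S$ is contractible, so the sum $\left(\begin{smallmatrix}B&S\\S&B\end{smallmatrix}\right)$ of its differential and the adjoint is invertible \cite[Section 2]{HR1}. Hence $B+S$ and $B-S$ are invertible, and the formulas of Paragraph~\ref{num-definition} define classes $\sig(E)$ and $\sig^+(E)$ in $K_n(A)$. The order of the bases is immaterial, since permutation matrices are trivial in $K_1(A)$. Both classes are additive, and both are constant along norm-continuous paths of structures $(b,S)$.

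\subsection{Homotopy Invariance}\label{sec-invariance}

Theorem~\ref{thm-invariance} refines \cite[Theorem 4.3]{HR1}. We begin with contractible complexes.

\begin{lemma}\label{lem-contractible}
Let $K$ be an $n$-dimensional Hilbert--Poincar\'e complex that is contractible and has $S=0$. Then $\sig^+(K)=0$ if $n$ is even, and $\sig^+(K)=\pm\tau(K)$ if $n$ is odd.
\end{lemma}

\begin{proof}
The operator $B$ is odd and invertible. So its positive spectral subspace is the graph of a unitary $K_\od\to K_\ev$, which proves the first assertion.

For the second, note that $\Delta=B^2$ commutes with $b$ and $b^*$. The operators $b+b^*\Delta^{-s}$, for $0\le s\le1$, have square $\Delta^{1-s}$ and are therefore invertible. They join $B$ to the sum of $b$ and the chain contraction $b^*\Delta^{-1}$. This sum is the operator that defines the torsion.
\end{proof}

\begin{lemma}\label{lem-invariance}
Let $f\colon E\to E'$ be a chain equivalence of $n$-dimensional Hilbert--Poincar\'e complexes such that $fSf^*$ is chain homotopic to $S'$. Then $\sig^+(E)-\sig^+(E')$ is zero if $n$ is even, and is $\pm\tau(f)$ if $n$ is odd.
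\end{lemma}

\begin{proof}
Each operator on the segment from $S'$ to $fSf^*$ is self-adjoint and chain homotopic to $S'$. So we may assume that $fSf^*=S'$.

Let $C_p=E'_p\oplus E'_{p+1}$, with the differential $(x,y)\mapsto(0,x)$ and with zero duality operator. By Lemma~\ref{lem-contractible}, $\sig^+(E\oplus C)=\sig^+(E)$. Any graded automorphism $g$ transforms a Hilbert--Poincar\'e structure $(b,S)$ into another one, namely $(gbg^{-1},gSg^*)$. On $E\oplus C$ we use
\[
g(e,x,y)=(e,\ x+fe+b'y,\ y).
\]
This is unipotent, so it is joined to the identity through automorphisms, and the transformation does not change $\sig^+$.

Write the underlying module as $K\oplus E'$, where $K_p=E_p\oplus E'_{p+1}$ consists of the pairs $(e,y)$. The transformed structure is the case $s=1$ of
\[
b_s=\begin{pmatrix}b_K&sj\\0&b'\end{pmatrix},\qquad
S_s=\begin{pmatrix}s^2S_{11}&sS_{12}\\sS_{21}&S'\end{pmatrix}.
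\]
Here $b_K(e,y)=(be,-fe-b'y)$ and $j(x)=(0,x)$, and the lower right entry of $S_s$ arises as $fSf^*$. The complex $(K,b_K)$ is a shifted mapping cone of $f$, so it is contractible.

For $0<s\le1$ the pair $(b_s,S_s)$ is the transform of $(b_1,S_1)$ by $\operatorname{diag}(s,1)$. For $s=0$ it is the direct sum of $(K,b_K,0)$ and $E'$. We thus have a norm-continuous path of Hilbert--Poincar\'e structures, and
\[
\sig^+(E)=\sig^+(K)+\sig^+(E').
\]
Now apply Lemma~\ref{lem-contractible} to $K$.
\end{proof}

By naturality of the cap product, an oriented homotopy equivalence induces a chain equivalence to which Lemma~\ref{lem-invariance} applies. This proves Theorem~\ref{thm-invariance}. The last assertion of that theorem holds because subdivisions have zero torsion.

\subsection{Products with the Circle}\label{sec-circle}

Let $E$ be an $m$-dimensional Hilbert--Poincar\'e complex over $A$, with grading $\epsilon$. Put
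\[
R=\begin{cases}\epsilon S&\text{if $m$ is even,}\\ i\epsilon S&\text{if $m$ is odd.}\end{cases}
\]
Then $R=R^*$ and $bR=Rb^*$. Let $z$ be the coordinate on $S^1$, and let $c=(1+z)/2$. Define $E\times S^1$ to be the complex over $C(S^1,A)$ with $\widetilde E_p=E_p\oplus E_{p-1}$ and
\begin{equation}\label{eq-product}
\widetilde b=\begin{pmatrix}b&1-z\\0&-b\end{pmatrix},\qquad
\widetilde S=\begin{pmatrix}0&cR\\ \bar cR&0\end{pmatrix}.
\end{equation}
The relation $\widetilde b\,\widetilde S+\widetilde S\,\widetilde b^*=0$ holds because $(1-z)\bar c$ is imaginary. The map $\widetilde S$ is an equivalence by the five lemma. We have
\begin{equation}\label{eq-F}
\widetilde F(z)=\widetilde B+\widetilde S=
\begin{pmatrix}B&(1-z)+cR\\(1-\bar z)+\bar cR&-B\end{pmatrix}.
\end{equation}

To relate this to geometry, give the circle one vertex and one edge. Its differential is $1-z$, and its symmetrized cap product is multiplication by $c$ on the edge and by $\bar c$ on the vertex. The cellular chain complex of $Z\times S^1$ is the tensor product of those of the factors, and its duality map is chain homotopic to the tensor product of their duality maps. After normalization, this tensor product has the form \eqref{eq-product}, with each block of $\widetilde S$ multiplied by a unimodular scalar that depends only on $m$ and the degree. The chain map relation forces these scalars to be equal, and self-adjointness forces them to be real.

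Subdividing the product cells is a simple chain equivalence. So by Lemma~\ref{lem-invariance}, the half signature of $Z\times S^1$ is that of $(\pm E(Z))\times S^1$, and the same holds for the signature class. In view of \eqref{eq-half}, Theorem~\ref{thm-product} follows from the next two lemmas.

\begin{lemma}
If $m$ is even, then
\[
\beta\sig^+(E\times S^1)=\pm\bigl([p_+(B+S)]-[E_\ev]\bigr),\qquad \beta\sig(E\times S^1)=\pm\sig(E).
\]
\end{lemma}

\begin{proof}
The second formula follows from the first, applied to $E$ and to $-E$.

For the first, identify both $\widetilde E_\ev$ and $\widetilde E_\od$ with $E=E_\ev\oplus E_\od$. By \eqref{eq-F}, the map $\widetilde F\colon\widetilde E_\ev\to\widetilde E_\od$, multiplied on the right by the constant $\epsilon$, is
\[
a(z)=\begin{pmatrix}(1-\bar z)+\bar cS&B\\B&(z-1)+cS\end{pmatrix}.
\]
With $z=e^{2i\phi}$, this factors as
\[
a(z)=\begin{pmatrix}e^{-i\phi}&0\\0&1\end{pmatrix}
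\bigl(2i\sin\phi+B+\cos\phi\,S\bigr)
\begin{pmatrix}1&0\\0&e^{i\phi}\end{pmatrix}.
\]

Now let $H$ be \emph{any} self-adjoint invertible operator on a $\Z/2$-graded, finitely generated projective Hilbert module $E$, with even part $S$ and odd part $B$. The same formula defines a loop of invertibles: $a(1)=H$, and for $z\neq1$ the middle factor has invertible imaginary part. Let $w(H)\in K_0(A)$ be its winding number. We claim that
\begin{equation}\label{eq-winding}
w(H)=[p_+(H)]-[E_\ev].
\end{equation}
Both sides are additive and homotopy invariant in $H$.

If $H$ is even, we may deform it to a self-adjoint unitary. This reduces \eqref{eq-winding} to four scalar cases:
\[
\begin{array}{c|cccc}
(\text{parity},H)&(\ev,1)&(\ev,-1)&(\od,1)&(\od,-1)\\ \hline
2a(z)&3-\bar z&1-3\bar z&3z-1&z-3\\
\text{winding number}&0&-1&1&0
\end{array}
\]
The claim holds in each of them.

In general, add a second copy of $E$, placed entirely in even degree and equipped with the operator $-H$. The claim holds for this copy. Both $H\oplus-H$ and $1\oplus-1$ anticommute with $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so they are joined to it by segments of self-adjoint invertibles. Since $1\oplus-1$ is even, the claim holds for $H\oplus-H$, and hence for $H$.
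\end{proof}

\begin{lemma}
If $m$ is odd, then $\beta\sig^+(E\times S^1)=\pm\sig(E)$.
\end{lemma}

\begin{proof}
We must find the clutching class of the bundle $p_+(\widetilde F(z))$. For $\phi\in\R/2\pi\Z$, define an operator on $E$ and an isometry $E\to E\oplus E$ by
\[
L_\phi=B+\cos\phi\,S+2\sin\phi\,\epsilon,\qquad J_\phi x=\tfrac1{\sqrt2}\bigl(e^{i\phi}x,\ i\epsilon x\bigr).
\]
Both $B$ and $S$ anticommute with $\epsilon$, and \eqref{eq-F} gives
\[
\widetilde F(e^{2i\phi})\,J_\phi=J_\phi L_\phi .
\]
The ranges of $J_\phi$ and $J_{\phi+\pi}$ are orthogonal complements. So $p_+(\widetilde F)$ is the direct image of the bundle $p_+(L_\phi)$ under the double cover $\phi\mapsto e^{2i\phi}$. Taking the direct image replaces a clutching automorphism $u$ by $\left(\begin{smallmatrix}0&u\\1&0\end{smallmatrix}\right)$, which has the same class in $K_1(A)$. It therefore suffices to treat $p_+(L_\phi)$.

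On $E_\ev\oplus E_\od$ write
\[
L_\phi=\begin{pmatrix}s&a^*\\a&-s\end{pmatrix},\qquad s=2\sin\phi,\quad a=(B+\cos\phi\,S)|_{E_\ev}.
\]
The positive spectral subspace is the graph of
\[
a\bigl((s^2+a^*a)^{1/2}+s\bigr)^{-1}\colon E_\ev\to E_\od\qquad\text{when $s\geq0$,}
\]
and it is the graph of
\[
a^*\bigl((s^2+aa^*)^{1/2}-s\bigr)^{-1}\colon E_\od\to E_\ev\qquad\text{when $s\le0$.}
\]
These descriptions trivialize the bundle over the two semicircles. The transition maps at $\phi=0$ and $\phi=\pi$ are the unitary parts of $a_+$ and $a_-$. Hence the clutching class is $\pm([a_-]-[a_+])=\pm\sig(E)$.
\end{proof}

\section{The Boundary Formula}\label{sec-boundary}

The only result still to be proved is Theorem~\ref{thm-boundary}. We reduce it to a Toeplitz operator on a cylinder, in the manner of the partitioned manifold index theorem \cite{Roe,Higson}.

\begin{proof}[Proof of Theorem~\ref{thm-boundary}]
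Put $Z=\partial V$. Triangulate $S^1$ with three ordered vertices, and give $Z\times S^1$ the product triangulation determined by the orderings. Lift this to $Z\times\R$, with a vertex of the circle lifting to $0$. Let $C=Z\times[0,\infty)$, and form
\[
V^+=V\cup_Z C .
\]
This is an oriented combinatorial manifold of bounded geometry without boundary, and the $G$-bundle extends over it. By duality, $F_{V^+}$ is invertible.

Since $Z$ is compact, locality shows that $F_{V^+}$ agrees with $F_V\oplus F_C$ up to finitely many basis vectors and a compact operator. So $F_V$ and $F_C$ are invertible modulo compact operators, and
\begin{equation}\label{eq-sum}
\ind F_V+\ind F_C=0 .
\end{equation}

The operator $F_{Z\times\R}$ commutes with translations. Its symbol is the matrix $F_{Z\times S^1}$ over $\C[G\times\Z]$, where $Z\times S^1$ has the orientation induced from $C$. By locality again, $F_C$ agrees with the Toeplitz operator of this symbol, up to finitely many basis vectors and a compact operator. Naturality of boundary maps gives
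\[
\ind F_C=\pm\beta\sig^+_{G\times\Z}(Z\times S^1),
\]
modulo $\Z[1]$ if $n$ is odd.

By Theorem~\ref{thm-product}, the right-hand side is $\pm\sig_G(Z)$ if $n$ is even, and it is $\pm\sig^+_G(Z)$ modulo $\Z[1]$ if $n$ is odd. Reversing the orientation of $Z$ changes only the sign of these classes, by \eqref{eq-half} in the second case. The theorem now follows from \eqref{eq-sum}.
\end{proof}

\end{document}
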